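\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\bQ}{\overline{\mathbb Q}}
\newcommand{\bQl}{\overline{\mathbb Q}_\ell}
\newcommand{\bFl}{\overline{\mathbb F}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
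\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Ramified primes of modular endomorphism algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A newform without complex multiplication determines a quaternion algebra over a totally real field. For every weight $k\geq 2$ and every prime $\ell>2k$, we construct infinitely many newforms of weight $k$ and level prime to $\ell$ for which this algebra is ramified above $\ell$. The residue degree of the ramified place is necessarily odd, and it can be made divisible by any odd integer. As an application, every prime lies below a ramified place of the endomorphism algebra of some simple factor of a modular Jacobian over $\bQ$. The proof is a parity argument in the deformation ring of a dihedral representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a newform of weight $k\ge 2$ without complex multiplication. Ribet \cite{rib80} and Momose \cite{mom} attach to $f$ a totally real field $F_f$ and a quaternion algebra $D_f$ over $F_f$, possibly split. When $k=2$, the endomorphism algebra over $\bQ$ of the abelian variety $A_f$ is Brauer equivalent to $D_f$. In every weight, $D_f$ describes the Lie algebras of the Galois representations of $f$.

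There are two natural problems about $D_f$. The first, raised by Ribet, is to compute its local invariants from $f$. Much of this is now understood; see \cite{quer}, \cite{ggq} and \cite{bg}. The second, studied in \cite{bfgr} and \cite{rot}, is to decide which algebras occur. The general results of those papers are restrictions, and the ramified examples in \cite{bfgr} and \cite{ggq} come from computations in small level. We know of no earlier proof that infinitely many primes lie below ramified places as $f$ varies in a fixed weight. In this paper we show that in weight two all primes do.

Our main theorem is as follows.

\begin{thm}[Theorem \ref{existence} and Proposition \ref{odd degree}]\label{main}
Let $k\geq 2$, and let $\ell>2k$ be a prime.
\begin{enumerate}
\item Let $d\ge1$ be odd. There are infinitely many non-CM newforms $f$ of weight $k$ and level prime to $\ell$, pairwise inequivalent under twisting and Galois conjugation, such that $D_f$ is ramified at a place above $\ell$ whose residue degree is divisible by $d$.
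\item For any non-CM newform $f$ of weight $k$ and level prime to $\ell$, every place above $\ell$ at which $D_f$ ramifies has odd residue degree.
\end{enumerate}
\end{thm}

In weight two this has the following consequence.

\begin{thm}[Corollary \ref{abelian}]\label{main2}
For every prime $\ell$, some $J_1(N)$ has a simple factor over $\bQ$ whose endomorphism algebra is a quaternion division algebra ramified above $\ell$. For $\ell\geq5$ there are infinitely many isogeny classes of such factors with $\ell\nmid N$.
\end{thm}

It is conjectured that only finitely many endomorphism algebras occur in each dimension (see \cite{bfgr}). By Theorem \ref{main2}, a bound for their ramified primes has to depend on the dimension. Our results do not classify the pairs $(F_f,D_f)$: we treat one prime $\ell$ at a time, and we do not determine the field $F_f$.

Let us indicate where the difficulty lies. It is not enough to force $D_f$ to be the base change of a known division algebra, because an unknown extension of even local degree would split it. The usual way to control the local coefficient field of a lift is Ramakrishna's method \cite{ram02}, which adds primes of Steinberg type to the level. Such primes cannot be used here. They put a nontrivial unipotent element in the image of Galois, and a division algebra has no such element. We therefore leave the coefficient fields unknown and compute, modulo $2$, the number of ramified places among all minimal lifts of one residual representation (Theorem \ref{parity}).

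\textbf{Methods and organization of this paper.}
In \S\ref{sec:residual} we construct a mod $\ell$ representation $\bar\rho$, induced from a real quadratic field $K$ in which $\ell$ is inert, whose projective image is the normalizer of a nonsplit torus. Twisting by the character of $K$ is an involution of the minimal deformation ring $R$ of $\bar\rho$. In \S\ref{sec:ring} we show that for every anti-invariant non-zero-divisor $a\in R$, the length of $R/aR$ is congruent modulo $2$ to an invariant of the fundamental unit of $K$. No Selmer group or class number is assumed to be trivial. In \S\ref{sec:ram} we take $a$ to be a trace, and show that an odd contribution to this length is the same thing as a ramified place. In \S\ref{sec:comparison} we prove Theorem \ref{main}(2) and compare our forms with known results on slopes.

The relation between units of real quadratic fields and ramification in Hecke fields goes back to Shimura \cite[\S7.7]{shi}. It was developed by Hida \cite{hida} and Brown--Ghate \cite{brg}, among others. The twisting involution on deformation rings was studied by Cho and Vatsal \cite{cv} in the ordinary case. Lemma \ref{borsuk} is an algebraic relative of the Borsuk--Ulam theorem, and its proof is the usual localization argument of equivariant $K$-theory.

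\subsection{Notation}\label{sec:notation}
We write $G_M$ for the absolute Galois group of a field $M$, and $I_p$ for an inertia group at $p$. \emph{Throughout, $k\ge 2$, the prime $\ell$ is larger than $2k$, the integer $d\geq 1$ is odd, and $q=\ell^d$.} Fix an embedding $\bQ\to\bQl$. Let $\val$ be the valuation on $\bQl$ with $\val(\ell)=1$, and let $L/\Q_\ell$ be unramified of degree $d$.

Let $\kappa$ be the $\ell$-adic cyclotomic character, $\omega$ its reduction, and $\omega_2$ a fundamental character of level two. Square brackets around a character denote its Teichm\"uller lift, and $\langle\kappa\rangle=\kappa/[\omega]$. We normalize class field theory so that uniformizers correspond to geometric Frobenius elements. Then $\omega_2$ is the reduction map on the units of the unramified quadratic extension of $\Q_\ell$.

Let $f=\sum a_ne^{2\pi inz}$ be a non-CM newform of weight $k$ and character $\varepsilon_f$. Its Galois representation $\rho_f:G_\Q\to\GL_2(\bQl)$ has determinant $\varepsilon_f\kappa^{k-1}$. The field $F_f$ is generated by the numbers $a_p^2/\varepsilon_f(p)$, for $p$ prime to the level. Our embedding picks out a place $v$ of $F_f$, and we write $F_v$, $k_v$, $\ord_v$ and $D_v$ for the completion, the residue field, the normalized valuation and $D_f\otimes_{F_f}F_v$. Every place above $\ell$ arises in this way from a conjugate of $f$.

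For a two-dimensional representation $\rho$, put
\[
t_\rho(g)=\frac{(\tr\rho(g))^2}{\det\rho(g)}=1+\tr\ad^0\rho(g).
\]
By Chebotarev's theorem, the values of $t_{\rho_f}$ generate $F_v$ over $\Q_\ell$.

We use the following theorem of Momose and Ribet (\cite{mom}, \cite[\S3]{rib85}). There is an open normal subgroup $H\subset G_\Q$ such that $\rho_f(H)$ spans over $F_v$ a subalgebra of $M_2(\bQl)$ isomorphic to $D_v$. Moreover, $\rho_f$ is irreducible on every open subgroup; in particular $\ad^0\rho_f$ is irreducible.

\begin{lem}\label{image}
We have $\rho_f(G_\Q)\subset\bQl^\times D_v^\times$. If $D_v$ is a division algebra, then for every $g$ the ratio of the eigenvalues of $\rho_f(g)$ reduces to an element of order dividing $\#k_v+1$.
\end{lem}

\begin{proof}
The matrix $\rho_f(g)$ normalizes $D_v$, whose centralizer in $M_2(\bQl)$ consists of the scalars. The first claim thus follows from the Skolem--Noether theorem. If $D_v$ is a division algebra, the ratio of the eigenvalues of an element of $D_v^\times$ has norm one in a quadratic field extension of $F_v$. Its reduction has order dividing $\#k_v+1$ if this extension is unramified, and dividing $2$ otherwise.
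\end{proof}

\section{Dihedral residual representations}\label{sec:residual}

Let $K$ be a real quadratic field in which $\ell$ is inert. Write $x\mapsto x'$ for its nontrivial automorphism, $\psi'$ for the conjugate of a character $\psi$ of $G_K$, and $\chi$ for the quadratic character of $K/\Q$. Let
\[
U=\{u\in 1+\ell\cO_{K_\ell}: uu'=1\}\cong\Z_\ell .
\]
If $\eta$ is a fundamental unit of $K$, then $\eta^{\ell^2-1}\in U$, and we set
\[
\nu(K)=\val(\eta^{\ell^2-1}-1)\geq1 .
\]

\begin{lem}\label{field}
There are infinitely many real quadratic fields $K$ such that $\ell$ is inert in $K$, $\nu(K)=1$, and none of $-1,2,-2$ is a norm from $K$.
\end{lem}

\begin{proof}
The group $U$ depends only on $\ell$. Let $u$ be the product of a topological generator of $U$ and a root of unity of order $\ell+1$. Then $u$ has norm one, so $u+u^{-1}\in\Z_\ell$. Take primes $p_1\equiv3\pmod4$ and $p_2\equiv5\pmod 8$ different from $\ell$, and an integer $n>2$ with
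\[
n\equiv u+u^{-1}\pmod{\ell^2},\qquad n\equiv2+p_i\pmod{p_i^2}\quad(i=1,2).
\]
Let $K=\Q(\sqrt{n^2-4})$. The polynomial $X^2-nX+1$ is irreducible modulo $\ell$, so $\ell$ is inert. One of its roots is a unit $\eta_0\equiv u\pmod{\ell^2}$, and $\val(\eta_0^{\ell^2-1}-1)=1$. Since $\pm\eta_0$ is a power of $\eta$, we get $\nu(K)=1$.

Each $p_i$ divides $n^2-4$ exactly once, and so ramifies in $K$. An integer prime to $p_i$ which is a norm from $K$ is therefore a square modulo $p_i$. The prime $p_1$ rules out $-1$, and $p_2$ rules out $\pm2$. Varying $p_1$ gives infinitely many fields.
\end{proof}

Let $T$ be the torus of elements of norm one in $K$. The next lemma is a Grunwald--Wang theorem for $T$.

\begin{lem}\label{grunwald}
Suppose that none of $-1,2,-2$ is a norm from $K$. Let $\Sigma$ be a finite set of places of $\Q$, let $P=\prod_{p\in\Sigma}T(\Q_p)$, and let $m\geq1$. Every continuous character $P\to\Z/m\Z$ is the restriction of a continuous character $T(\A)/T(\Q)\to\Z/m\Z$.
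\end{lem}

\begin{proof}
The group $C=T(\A)/T(\Q)$ is compact, so $C/C^m$ is compact of exponent dividing $m$. The group $P/P^m$ is finite. By Pontryagin duality it suffices to prove that $P/P^m\to C/C^m$ is injective.

Suppose $y\in P$ equals $cx^m$ with $c\in T(\Q)$ and $x\in T(\A)$. Then $c$ is an $m$-th power in almost all completions of $K$. Our hypothesis excludes $K=\Q(\sqrt2)$, so $K\cap\Q(\mu_{2^\infty})=\Q$. By \cite[Chapter X, Theorem 1]{at}, there is $b\in K^\times$ such that either $c=b^m$, or $m$ is even and $c=2^{m/2}b^m$. Taking norms gives $bb'=\pm1$ in the first case and $bb'=\pm1/2$ in the second. The hypothesis leaves only $c=b^m$ with $b\in T(\Q)$. Hence $y=(bx)^m$, and $y\in P^m$.
\end{proof}

Call a character $\bar\psi:G_K\to\bFl^\times$ \emph{admissible} if
\begin{enumerate}
\item $\varphi=\bar\psi/\bar\psi'$ has order exactly $q+1$;
\item $\bar\psi|_{I_\ell}=\omega_2^{k-1}$;
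\item $\bar\rho=\Ind_K^\Q\bar\psi$ is odd.
\end{enumerate}

\begin{prop}\label{character}
Every field $K$ as in Lemma \ref{field} has an admissible character.
\end{prop}

\begin{proof}
Let $p$ be a prime that splits in $K$. By Lemma \ref{grunwald} there is a character $\phi:T(\A)/T(\Q)\to\mu_{q+1}(\bFl)$ with the following components. On $T(\mathbb R)\cong\mathbb R^\times$ it is the sign. On $T(\Q_p)\cong\Q_p^\times$ it is unramified of order $q+1$. On $T(\Q_\ell)$ it is $x\mapsto\bar x^{k-1}$. The last prescription makes sense because $\bar x\in\mu_{\ell+1}$, and $\ell+1$ divides $q+1$ since $d$ is odd.

Put $\varphi(x)=\phi(x/x')$ for $x\in\A_K^\times$. This id\`ele class character has order $q+1$ and is trivial on $\A^\times$. It therefore cuts out a dihedral extension of $\Q$ of degree $2(q+1)$. Embed its Galois group in $\PGL_2(\bFl)$ so that $g\in G_K$ maps to $\mathrm{diag}(\varphi(g),1)$. By Tate's lifting theorem (see \cite[\S6]{ser}), this projective representation lifts to $\GL_2(\bFl)$. The lift has the form $\Ind_K^\Q\bar\psi$ with $\bar\psi/\bar\psi'=\varphi$. It is odd because $\varphi$ takes the value $-1$ on complex conjugations.

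Write $\bar\psi|_{I_\ell}=\omega_2^{j}$. Since $\varphi|_{I_\ell}=\omega_2^{(1-\ell)(k-1)}$, we have $j\equiv k-1\pmod{\ell+1}$. As $\omega=\omega_2^{\ell+1}$ on $I_\ell$, a twist by a power of $\omega$ achieves (2).
\end{proof}

\emph{Until the end of the proof of Theorem \ref{parity}, $K$ is any real quadratic field in which $\ell$ is inert, $\bar\psi$ is admissible, and $\bar\rho=\Ind_K^\Q\bar\psi$.} We write $\bar\rho$ in a basis in which $G_K$ acts diagonally. Then
\[
\ad^0\bar\rho=M^+\oplus M^-,\qquad M^+\cong\chi,\qquad M^-\cong\Ind_K^\Q\varphi,
\]
where $M^+$ consists of diagonal matrices and $M^-$ of antidiagonal ones.

\begin{lem}\label{properties}
The restrictions of $\bar\rho$ to $G_{\Q_\ell}$ and to $G_{\Q(\mu_\ell)}$ are absolutely irreducible. The only nontrivial character $\mu$ with $\bar\rho\otimes\mu\cong\bar\rho$ is $\chi$. The groups $H^0(G_\Q,M^\pm)$ and $H^0(G_\Q,M^\pm(1))$ vanish.
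\end{lem}

\begin{proof}
The character $\varphi|_{I_\ell}$ is nontrivial since $0<k-1<\ell+1$, which gives irreducibility at $\ell$. The field $K$ is not contained in $\Q(\mu_\ell)$, and $\varphi$ is nontrivial on $G_{K(\mu_\ell)}$ because it cuts out a nonabelian extension of $\Q$. This gives irreducibility over $\Q(\mu_\ell)$. The remaining claims hold because $M^-$ is irreducible and $\chi\neq1,\omega^{-1}$.
\end{proof}

\section{The deformation ring and its involution}\label{sec:ring}

Let $\F\supset\F_{q^2}$ be a finite field containing the values of $\bar\psi$, and let $\cO=W(\F)$. Let $R$ be the complete local $\cO$-algebra classifying the deformations $\rho$ of $\bar\rho$ such that
\begin{itemize}
\item $\det\rho=[\det\bar\rho]\langle\kappa\rangle^{k-1}$;
\item for every prime $p\ne\ell$, the map $\rho(I_p)\to\bar\rho(I_p)$ is bijective;
\item $\rho|_{G_{\Q_\ell}}$ is Fontaine--Laffaille with weights $0$ and $k-1$.
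\end{itemize}
The image of $\bar\rho$ has order prime to $\ell$, so this is the usual minimal deformation problem.

The local lifting rings for these conditions are formally smooth over $\cO$ (see \cite[\S2.4]{cht}). Let $\cL_p\subset H^1(G_{\Q_p},\ad^0\bar\rho)$ be the corresponding tangent spaces. For $p\neq\ell$, the space $\cL_p$ consists of the unramified classes. At $\ell$, the local deformation ring $R_\ell$ is a power series ring over $\cO$ in one variable, so $\dim\cL_\ell=1$.

By \cite{kw}, the representation $\bar\rho$ is modular of weight $k$ and level prime to $\ell$. By Lemma \ref{properties} it is absolutely irreducible over $\Q(\mu_\ell)$. The minimal $R=\mathbb T$ theorem therefore applies. It is due to Wiles, Taylor--Wiles and Diamond for $k=2$ (see \cite{dia}), and to Diamond--Flach--Guo \cite[\S3]{dfg} for $2\le k<\ell$. We need the following part of it.

\begin{thm}\label{RT}
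The ring $R$ is reduced, and is free of finite rank over $\cO$. For every $\cO$-algebra map $R\to\bQl$, the corresponding representation is $\rho_f$ for a newform $f$ of weight $k$ and level prime to $\ell$.
\end{thm}

Let $z=\mathrm{diag}(1,-1)$. Then $z(\bar\rho\otimes\chi)z^{-1}=\bar\rho$, and the operation $\rho\mapsto z(\rho\otimes\chi)z^{-1}$ preserves the three conditions above. It defines $\cO$-algebra involutions of $R$ and $R_\ell$, both denoted by $\iota$. We call an element \emph{even} or \emph{odd} according as $\iota$ fixes or negates it. On tangent spaces $\iota$ acts through conjugation by $z$, that is, by $\pm1$ on the cohomology of $M^\pm$.

A deformation is fixed by $\iota$ if and only if it is induced from a lift of $\bar\psi$. Indeed, a fixed deformation has an intertwining operator with its twist which reduces to $z$. The square of this operator is scalar by Schur's lemma, and can be normalized to be $1$. Its two eigenlines then exhibit the deformation as induced. The lift of $\bar\psi$ is unique because $\bar\psi\ne\bar\psi'$. The same statements hold over $\Q_\ell$.

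\begin{lem}\label{local}
We have $R_\ell=\cO[[Z]]$ with $Z$ odd; in particular $\cL_\ell\subset H^1(G_{\Q_\ell},M^-)$. The point $Z=0$ is $\Ind_{K_\ell}^{\Q_\ell}\psi_\ell$ for a lift $\psi_\ell$ of $\bar\psi|_{G_{K_\ell}}$ with $\psi_\ell(u)=u^{k-1}$ on units.
\end{lem}

\begin{proof}
As $2$ is invertible, we can choose the variable $Z$ to be even or odd. Write the fixed determinant as $\varepsilon\kappa^{k-1}$; the character $\varepsilon$ is unramified at $\ell$. For $a\in\ell\cO$, let $V_a$ be the crystalline representation with weights $0,k-1$ and determinant $\varepsilon\kappa^{k-1}$ attached to the Frobenius polynomial $X^2-aX+\varepsilon(\ell)\ell^{k-1}$.

By Fontaine--Laffaille theory \cite{fl}, inertia acts on the reduction of $V_a$ through $\omega_2^{k-1}$ and its conjugate. Together with the determinant, this identifies the reduction with $\bar\rho|_{G_{\Q_\ell}}$. So $V_a$ is a point of $R_\ell$. Since $\chi$ is unramified and nontrivial at $\ell$, we have $V_a\otimes\chi\cong V_{-a}$. Thus $\iota\neq1$, the variable $Z$ is odd, and the unique fixed point is $V_0$. The character inducing $V_0$ is crystalline with weights $k-1$ and $0$, which gives its restriction to the units.
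\end{proof}

Let $R_0$ be the quotient of $R$ by the ideal generated by the odd elements. It classifies the deformations fixed by $\iota$.

\begin{lem}\label{fixed}
The ring $R_0$ has finite length, equal to $\nu(K)\cdot\#(\Cl(K)\otimes\Z_\ell)$.
\end{lem}

\begin{proof}
Let $A$ be an Artinian local $\cO$-algebra with residue field $\F$. Write a lift of $\bar\psi$ to $A$ as
\[
\psi=[\bar\psi]\,\langle\kappa\rangle^{(k-1)/2}\,\xi,\qquad \xi:G_K\to1+\mathfrak m_A .
\]
The representation $\Ind\psi$ has the required determinant if and only if $\xi$ is trivial on $\A^\times$. It satisfies the conditions away from $\ell$ if and only if $\xi$ is unramified outside $\ell$. So these conditions say that $\xi$ is a character of the maximal pro-$\ell$ quotient $\cG$ of
\[
\A_K^\times\Big/K^\times\A^\times\prod_{w\nmid\ell\infty}\cO_{K_w}^\times .
\]

The pro-$\ell$ part of $K_\ell^\times/\Q_\ell^\times$ is $U$. Let $U_0\subset U$ be the closed subgroup generated by $u_0=\eta^{\ell^2-1}$; it is the closure of the image of the global units. Class field theory gives an exact sequence
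\[
1\to U/U_0\to\cG\to\Cl(K)\otimes\Z_\ell\to1 .
\]
By Lemma \ref{local}, the condition at $\ell$ is $\psi|_{K_\ell^\times}=\psi_\ell$. The two characters already agree on $\Q_\ell^\times$ and on the roots of unity. Since $\langle\kappa\rangle$ is trivial on $U$, what remains is the condition $\xi(u)=u^{k-1}$ for $u\in U$.

Let $B$ be the quotient of $\cO[U/U_0]$ in which the class of each $u\in U$ is identified with the scalar $u^{k-1}$. We have shown that $R_0=\cO[\cG]\otimes_{\cO[U/U_0]}B$, which is free over $B$ of rank $\#(\Cl(K)\otimes\Z_\ell)$. Finally $B=\cO/(u_0^{k-1}-1)=\cO/\ell^{\nu(K)}$, because $\ell\nmid k-1$.
\end{proof}

The ring $R$ has a presentation with as many relations as generators. The next lemma shows that this balance fails, by exactly one, in each parity.

\begin{lem}\label{presentation}
For some $r\geq0$ and $s\geq1$ there is an isomorphism
\[
R\cong\cO[[X_1,\dots,X_r,Y_1,\dots,Y_s]]/(\alpha_1,\dots,\alpha_{r+1},\beta_1,\dots,\beta_{s-1})
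\]
compatible with the involutions, where the $X_i$ and $\alpha_i$ are even and the $Y_j$ and $\beta_j$ are odd.
\end{lem}

\begin{proof}
Each $\cL_p$ is stable under $\iota$, so it is the sum of subspaces $\cL_p^\pm\subset H^1(G_{\Q_p},M^\pm)$. Put $r=\dim H^1_\cL(M^+)$ and $s=\dim H^1_\cL(M^-)$. Lifting an eigenbasis of the cotangent space of $R/\ell R$ to eigenvectors in $R$, we obtain an equivariant surjection $S=\cO[[X,Y]]\to R$ with $r$ even and $s$ odd variables. Let $J$ be its kernel.

We recall the standard bound for $J$ (see \cite[\S\S2.2--2.3]{cht}). Lift the universal representation to a continuous map into $\GL_2(S/\mathfrak m_SJ)$ with the fixed determinant. At $\ell$ and at each prime where $\bar\rho$ ramifies, lift its restriction to a homomorphism satisfying the local condition; this is possible by formal smoothness. The failure of the global lift to be multiplicative, together with its differences from the local lifts, is a $2$-cocycle of the Selmer complex. Its class gives an injection
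\[
\mathrm{Hom}_\F(J/\mathfrak m_SJ,\F)\hookrightarrow H^2_\cL(\ad^0\bar\rho)\cong H^1_{\cL^\perp}(\ad^0\bar\rho(1))^*,
\]
which is independent of the chosen lifts.

Applying $\iota$ to the entries of all these lifts gives a system of lifts for the twisted universal deformation. So does twisting them by $\chi$ and conjugating by $z$. Hence the injection intertwines $\iota$ with conjugation by $z$. It follows that the $\pm1$-eigenspace of $J/\mathfrak m_SJ$ has dimension at most $\dim H^1_{\cL^\perp}(M^\pm(1))$.

By Lemma \ref{properties} and the Greenberg--Wiles formula,
\[
\dim H^1_\cL(M^\pm)-\dim H^1_{\cL^\perp}(M^\pm(1))=\sum_{p\leq\infty}\bigl(\dim\cL_p^\pm-\dim H^0(G_{\Q_p},M^\pm)\bigr),
\]
where $\cL_\infty=0$. The finite primes $p\neq\ell$ contribute $0$. By Lemmas \ref{properties} and \ref{local}, the prime $\ell$ contributes $0$ for $M^+$ and $1$ for $M^-$. Since $K$ is real and $\bar\rho$ is odd, complex conjugation maps to $\pm z$. So the real place contributes $-1$ for $M^+$ and $0$ for $M^-$.

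The two dual Selmer groups thus have dimensions $r+1$ and $s-1$. By Nakayama's lemma, $J$ is generated by $r+1$ even and $s-1$ odd elements.
\end{proof}

\begin{lem}\label{borsuk}
Let $S_0$ be a complete regular local ring of dimension $n$ in which $2$ is invertible. Give $S=S_0[[Y_1,\dots,Y_s]]$ the $S_0$-linear involution $Y_j\mapsto-Y_j$. Let $\alpha_1,\dots,\alpha_n$ be even and $\beta_1,\dots,\beta_s$ be odd elements of $\mathfrak m_S$ such that $S/(\alpha,\beta)$ has finite length. Then
\[
\len S/(\alpha,\beta)\equiv\len S/(\alpha,Y)\pmod2 .
\]
\end{lem}

\begin{proof}
For an equivariant $S$-module $N$ of finite length, with eigenspaces $N^\pm$, put
\[
e(N)=\len_{S_0}N^+-\len_{S_0}N^- .
\]
Then $e(N)\equiv\len N\pmod 2$. For a bounded equivariant complex $C$ with homology of finite length, put $e(C)=\sum_i(-1)^ie(H_i(C))$.

We make Koszul complexes $\mathrm{Kos}(\cdot)$ equivariant by giving the basis vector attached to an element the parity of that element. If $y$ is odd, then $C\otimes\mathrm{Kos}(y)$ is the cone of an equivariant map $\widetilde C\to C$, where $\widetilde C$ is $C$ with its involution negated. Hence
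\[
e(C\otimes\mathrm{Kos}(y))=e(C)-e(\widetilde C)=2e(C).
\]
Odd elements lie in the ideal $(Y)$, so $(\alpha,\beta)\subset(\alpha,Y)$. Both sequences are therefore systems of parameters of the regular ring $S$, and so are regular sequences. Computing $e(\mathrm{Kos}(\alpha,\beta,Y))$ in two ways gives
\[
2^s\,e\bigl(S/(\alpha,\beta)\bigr)=2^s\,e\bigl(S/(\alpha,Y)\bigr).
\]
Divide by $2^s$ and reduce modulo $2$.
\end{proof}

Putting these lemmas together, we obtain the main result of this section.

\begin{thm}\label{length}
If $a\in R$ is odd and is not a zero divisor, then $\len R/aR\equiv\nu(K)\pmod2$.
\end{thm}

\begin{proof}
By Theorem \ref{RT}, $R/aR$ has finite length. In the presentation of Lemma \ref{presentation}, lift $a$ to an odd power series $\beta_s$. Apply Lemma \ref{borsuk} with $S_0=\cO[[X_1,\dots,X_r]]$, which has dimension $r+1$. The two quotients are $R/aR$ and $R_0$. The result follows from Lemma \ref{fixed}, as $\ell$ is odd.
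\end{proof}

\section{Ramification of the quaternion algebras}\label{sec:ram}

By a \emph{point} of $R$ we mean the representation $\rho:G_\Q\to\GL_2(\bQl)$ attached to an $\cO$-algebra map $R\to\bQl$. Distinct maps give non-isomorphic representations, since $R$ is generated by traces.

By Theorem \ref{RT}, each point is $\rho_f$ for a newform $f$. This form has no complex multiplication: by Lemma \ref{properties}, the only possible self-twist of $\rho_f$ is by the even character $\chi$. Let $\cT$ be the finite set of functions $t_\rho$, where $\rho$ runs over the points of $R$.

\begin{lem}\label{orbits}
Each $t\in\cT$ comes from exactly two points of $R$. The set $\cT$ is stable under the action of $G_L$ on the values of functions.
\end{lem}

\begin{proof}
Suppose $t_{\rho_1}=t_{\rho_2}$. The irreducible representations $\ad^0\rho_1$ and $\ad^0\rho_2$ are then isomorphic. An isomorphism preserves the trace forms up to a scalar, so it can be rescaled to lie in $\mathrm{SO}_3=\PGL_2$. Thus $\rho_2\cong\rho_1\otimes\mu$ for a character $\mu$. The determinants give $\mu^2=1$, and then Lemma \ref{properties} gives $\mu\in\{1,\chi\}$. The points $\rho_1$ and $\rho_1\otimes\chi$ are distinct because $R_0$ has finite length. This proves the first claim.

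Let $\rho$ be a point, and let $\sigma\in G_L$ act on $\F$ by $x\mapsto x^{q^j}$. The reduction of $\sigma\rho$ is $\Ind\bar\psi^{q^j}$. Put $\bar\psi_j=\bar\psi$ for even $j$ and $\bar\psi_j=\bar\psi'$ for odd $j$. Since $\varphi^q=\varphi^{-1}$, the character $\bar\psi^{q^j}/\bar\psi_j$ equals its own conjugate. It therefore extends to a character $\bar\mu$ of $G_\Q$. Since $d$ is odd, we have $\omega_2^q=\omega_2^\ell$, so $\bar\mu$ is unramified at $\ell$.

Now $\rho_1=\sigma\rho\otimes[\bar\mu]^{-1}$ is a lift of $\bar\rho$. It is crystalline with weights $0$ and $k-1$. Its inertia groups away from $\ell$, and the character $\kappa^{1-k}\det\rho_1$, have finite order prime to $\ell$. Hence $\rho_1$ is a point of $R$, and $\sigma t_\rho=t_{\rho_1}$.
\end{proof}

\begin{lem}\label{criterion}
Let $\rho_f$ be a point of $R$, and put $t=t_{\rho_f}$. Then $L\subset F_v$. If $g\in G_\Q\smallsetminus G_K$ and $t(g)\neq0$, then $D_v$ is a division algebra if and only if the integer $[F_v:L]\val(t(g))$ is odd.
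\end{lem}

\begin{proof}
Choose $h\in G_K$ such that $\zeta=\varphi(h)$ has order $q+1$. The reduction of $t(h)$ is $\zeta+2+\zeta^{-1}\in\F_q$. If this lies in a subfield $\F_{q_0}$, then $q+1$ divides $q_0-1$ or $q_0+1$, so $q_0=q$. Hence $\F_q\subset k_v$ and $L\subset F_v$. With $n=[k_v:\F_q]$, the integer in the statement is $n\cdot\ord_v(t(g))$.

Suppose that this integer is odd and that $D_v$ is split. By Lemma \ref{image}, the projective image of $\rho_f$ is a compact subgroup of $\PGL_2(F_v)$. It therefore stabilizes a vertex or an edge of the Bruhat--Tits tree. If it stabilizes a vertex, then after conjugation the image of $g$ is represented by a matrix with unit determinant. Then $\ord_v(t(g))$ is even, a contradiction. If it stabilizes an edge, then the image of $h^2$ lies in an Iwahori subgroup, so $\zeta^2\in k_v$. But $\zeta^2\in\F_{q^2}\smallsetminus\F_q$ because $q\geq5$, and $n$ is odd. This is again a contradiction.

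Conversely, suppose that $D_v$ is a division algebra. Lemma \ref{image}, applied to $h$, shows that $q+1$ divides $q^n+1$. So $n$ is odd. Write $\rho_f(g)$ and $\rho_f(h)$ as scalar multiples of $x,y\in D_v^\times$. Since $t(h)$ is a unit, the reduced norm of $y$ has even valuation. If $\ord_v(t(g))$ were even, the same would hold for $x$, and we could rescale both $x$ and $y$ to be units of the maximal order. This order is commutative modulo its radical. The eigenvalues of $\rho_f(ghg^{-1}h^{-1})=xyx^{-1}y^{-1}$ would then reduce to $1$. But the eigenvalues of $\bar\rho(ghg^{-1}h^{-1})$ are $\zeta$ and $\zeta^{-1}$. Hence $\ord_v(t(g))$ is odd.
\end{proof}

There is an element $g\in G_\Q\smallsetminus G_K$ with $t(g)\neq0$ for all $t\in\cT$. Indeed, for each point $\rho$, the image of every open subgroup spans $M_2(\bQl)$. So the closed set on which $\tr\rho$ vanishes has empty interior, and finitely many such sets cannot cover $G_\Q\smallsetminus G_K$. Fix such a $g$.

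Lemma \ref{criterion} shows that whether $D_v$ is a division algebra depends only on the $G_L$-orbit of $t_{\rho_f}$. When it is, we call the orbit \emph{ramified}.

\begin{thm}\label{parity}
The number of ramified $G_L$-orbits in $\cT$ is congruent to $\nu(K)$ modulo $2$.
\end{thm}

\begin{proof}
Let $a\in R$ be the trace of $g$ in the universal deformation. It is odd, since $\chi(g)=-1$. It is nonzero at every point of $R$, so by Theorem \ref{RT} it is not a zero divisor. The length of $R/aR$ is the valuation of the determinant of multiplication by $a$ on the free $\cO$-module $R$. As $R$ is reduced, Lemma \ref{orbits} gives
\[
\len R/aR=\sum_{\rho}\val(\tr\rho(g))=\sum_{\rho}\tfrac12\val(t_\rho(g))=\sum_{t\in\cT}\val(t(g)).
\]
The values of $t=t_{\rho_f}$ generate $F_v$, so the $G_L$-orbit of $t$ has $[F_v:L]$ elements. This orbit contributes $[F_v:L]\val(t(g))$ to the last sum. By Lemma \ref{criterion}, the contribution is odd exactly when the orbit is ramified. We conclude by Theorem \ref{length}.
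\end{proof}

\begin{thm}\label{existence}
There are infinitely many non-CM newforms $f$ of weight $k$ and level prime to $\ell$, pairwise inequivalent under twisting and Galois conjugation, such that $D_v$ is a division algebra and $L\subset F_v$.
\end{thm}

\begin{proof}
Take $K$ as in Lemma \ref{field} and $\bar\psi$ as in Proposition \ref{character}. Since $\nu(K)=1$, Theorem \ref{parity} provides a ramified orbit. Any newform $f$ giving a member of this orbit has the required properties.

Twisting $f$ does not change $\ad^0\rho_f$, and $f$ has finitely many conjugates. So the twists and conjugates of $f$ give only finitely many residual adjoint representations. The representation $\ad^0\bar\rho$ determines $K$, since $\chi$ is its only one-dimensional constituent. As there are infinitely many choices of $K$, there are infinitely many classes of $f$.
\end{proof}

\begin{cor}\label{abelian}
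Let $\ell$ be any prime. Some $J_1(N)$ has a simple factor $B$ over $\bQ$ such that $\End(B)\otimes\Q$ is a quaternion division algebra ramified above $\ell$. If $\ell\ge5$, there are infinitely many isogeny classes of such $B$ with $\ell\nmid N$.
\end{cor}

\begin{proof}
Let $\ell\geq5$, take $k=2$, and let $f$ be as in Theorem \ref{existence}, of level $N$. By \cite[\S5]{rib80}, the quotient $A_f$ of $J_1(N)$ is isogenous over $\bQ$ to a power of a simple abelian variety $B$, and $\End(B)\otimes\Q$ is the division algebra in the Brauer class of $D_f$. Since $D_f$ is ramified at $v$, this algebra is $D_f$ itself. Its centre has degree at least $d$. Letting $d$ grow gives infinitely many isogeny classes.

The primes $2$ and $3$ are covered by known examples: there are modular abelian surfaces with quaternionic multiplication by the rational quaternion algebra of discriminant $6$ (see \cite[Proposition 1.3]{bfgr}).
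\end{proof}

\section{Comparison with results on slopes}\label{sec:comparison}

We first show that the restriction to odd $d$ is forced.

\begin{prop}\label{odd degree}
Let $f$ be any non-CM newform of weight $k$ and level prime to $\ell$. If $D_v$ is a division algebra, then $f$ is not ordinary at $v$, and $[k_v:\F_\ell]$ is odd.
\end{prop}

\begin{proof}
Put $n=[k_v:\F_\ell]$. We use the theorems of Deligne and Fontaine on the reduction of $\rho_f$ at $\ell$ (see \cite[Theorems 2.5 and 2.6]{edi}). The ratio of the two characters of $I_\ell$ on the semisimplified reduction is $\omega^{k-1}$ if $f$ is ordinary, and $\omega_2^{(\ell-1)(k-1)}$ otherwise. Its order $m$ is accordingly
\[
\frac{\ell-1}{\gcd(k-1,\ell-1)}\qquad\text{or}\qquad\frac{\ell+1}{\gcd(k-1,\ell+1)} .
\]
In both cases $m\geq3$, since $\ell>2k$. By Lemma \ref{image}, $m$ divides $\ell^n+1$. In the ordinary case $\ell^n+1\equiv2\pmod m$, which is impossible. In the other case $\ell^n+1\equiv(-1)^n+1\pmod m$, so $n$ is odd.
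\end{proof}

Together with Theorem \ref{existence}, this completes the proof of Theorem \ref{main}.

The congruences studied in \cite{hida} and \cite{cv} concern primes $\ell$ that split in the real quadratic field, and the forms involved are ordinary. By Proposition \ref{odd degree}, ordinary forms do not give ramified places in our range of weights and levels. This is why we take $\ell$ to be inert.

Suppose that $\ell$ does not divide the level of $f$ and that $a_\ell\neq0$. The slope criterion of \cite{ggq} and \cite{bg} says that $D_v$ is a division algebra if and only if
\[
[F_v:\Q_\ell]\,\val\bigl(a_\ell^2/\varepsilon_f(\ell)\bigr)
\]
is odd. Lemma \ref{criterion} is an elementary counterpart of this criterion for residually dihedral forms, in which the trace of a Galois element takes the place of $a_\ell$. This is why we did not need to know that $a_\ell\ne0$. The criterion decides the ramification of a given form. In view of it, Theorem \ref{existence} says that infinitely many non-CM newforms of weight $k$ and level prime to $\ell$ have either $a_\ell=0$ or an odd value of the displayed integer.

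\end{document}
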